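\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\iid}{\mathrm{iid}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\bi}{\mathbf i}
\title{The sharp Erd\H{o}s--R\'enyi threshold under Haar conjugation}
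\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conjugate a real diagonal $d\times d$ matrix by a Haar unitary ($\beta=2$) or
Haar orthogonal ($\beta=1$) matrix, and insert the edges of the complete graph
in decreasing order of the moduli of the entries. We prove that this graph
process, together with the moduli of the inserted entries, is within total
variation distance $o(1)$ of its independent Gaussian counterpart up to mean
degree $t=o(\sqrt d/\log^2d)$. The range is optimal. If
$t\log^2d/\sqrt d\to\theta$ and the fourth free cumulant of the standardized
spectrum tends to $\kappa$, the distance tends to
$\erf(|\kappa|\theta/(8\beta))$. The only hypothesis is that the standardized
spectrum is bounded. Consequently the two models can be coupled to have the
same weighted minimum spanning tree with probability
$1-O(d^{-1/2+\varepsilon})$. This gives the sharp connectivity threshold,
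Janson's central limit theorem around Frieze's $\zeta(3)$, and asymptotically
equal variances for reciprocal edge weights, answering questions of Vecer.
The proof integrates by parts on the group along directions that fix all the
large entries.
\end{abstract}

\noindent\textbf{MSC2020 subject classifications.} Primary 60B20, 05C80;
secondary 60C05, 60F05, 60H07.

\section{Introduction and main results}
We prove that the large entries of a Haar-conjugated matrix are asymptotically
independent in total variation, and we determine how many of them must be seen
before their dependence can be detected. The answer is of order
$d^{3/2}/\log^2d$, far beyond the $O(d\log d)$ entries that decide connectivity
and the minimum spanning tree (MST). Limit theorems for those objects therefore
pass from independent weights to Haar weights without any further argument.

For independent uniform weights, Frieze \cite{Frieze} found the limit $\zeta(3)$
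of the MST weight, Avram and Bertsimas \cite{AB} treated power weights, and
Janson \cite{Janson} proved a central limit theorem. Chambrion and Mendico
\cite{CMcontrol,CM} were led by quantum control to weights given by the entries
of a Haar-conjugated matrix. They showed that a fixed finite set of entries is
asymptotically Gaussian, and their simulations suggested that the two models
have the same mean MST weight but different fluctuations. Vecer \cite{Vecer}
proved that the means agree, with error $d^{-1/40}$ up to logarithms. He
compared expected component counts up to mean degree $d^{1/40}$ and established
connectivity at mean degree $A\log^2d$. In \cite[Section~9]{Vecer} he asks for
the sharp connectivity threshold, a law of large numbers for uniform-type
weights, the orthogonal case, a comparison of variances and a central limit
theorem.

The paper has three main parts.
\begin{enumerate}
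\renewcommand{\labelenumi}{(\roman{enumi})}
\item \textbf{The threshold for independence.} We compare the laws of the whole
weighted graph processes, in the unitary and the orthogonal case. We locate the
threshold and compute the limiting distance throughout the critical window
(Theorem~\ref{thm:main}).
\item \textbf{Connectivity and spanning trees.} We answer the questions just
listed, with the central limit theorem in Frieze's setting
(Corollary~\ref{cor:mst}). For reciprocal weights the two models have
asymptotically the same law and the same variance
(Theorem~\ref{thm:reciprocal}).
\item \textbf{One entry given all the large ones.} We compute this conditional
law with relative error $d^{-1+\varepsilon}$ (Theorem~\ref{thm:cavity}). The
other results are deduced from it.
\end{enumerate}

Total variation approximation of a prescribed block of a Haar matrix is well
understood; see Jiang \cite{Jiang} and Stewart \cite{Stewart}. Our problem
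differs because the positions of the large entries depend on the entire matrix.
The law of that matrix is carried by one conjugation orbit and is singular with
respect to the Gaussian law.

A closer relative is the detection problem for random geometric graphs of
Bubeck, Ding, Eldan and R\'acz \cite{BDER}. After the work of Liu, Mohanty,
Schramm and Yang \cite{LMSY}, the conjectured sparse threshold was proved in
wide ranges by Du, Mao, Sun, Wu and Xu \cite{DMSWX1,DMSWX2} and by Hunter,
Milojevi\'c and Sudakov \cite{HMS}. Critical windows were computed by R\'acz and
Richey \cite{RR} for Wishart matrices and by Mao and Wee \cite{MW} for dense
graphs. As in \cite{LMSY,DMSWX1,DMSWX2}, we reduce the comparison to a
conditional law by the chain rule for entropy. Those papers then use the
independence of the latent points. Our latent vectors form an orthonormal
basis, and the last one is determined up to phase by the others. The optimal
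test is also different: it uses the degrees instead of triangles.

\subsection{The models and threshold graphs}
Let $\Lambda_d=\diag(\lambda_{1,d},\ldots,\lambda_{d,d})$ be real and
deterministic, with empirical mean $\bar\lambda_d$ and empirical variance $v_d$.
As in \cite{Vecer}, we assume that for a constant $K$,
\begin{equation}\label{eq:bounded}
 v_d>0,\qquad \max_k|\lambda_{k,d}-\bar\lambda_d|\le K\sqrt{v_d}.
\end{equation}
The standardized moments and the fourth free cumulant are
\[
 m_n=\frac1d\sum_k\Bigl(\frac{\lambda_{k,d}-\bar\lambda_d}{\sqrt{v_d}}\Bigr)^n,
 \qquad \kappa_4=m_4-2 .
\]
They may depend on $d$. Let $H=U^*\Lambda_dU$, where $U$ is Haar distributed on
$U(d)$ if $\beta=2$ and on $O(d)$ if $\beta=1$. Put $\sigma_d^2=\E|H_{12}|^2$
and $L=\log d$. For an edge $e=\{i,j\}$, $i<j$, of the complete graph, set
\[
 X_e=\sqrt\beta\,H_{ij}/\sigma_d\in\R^\beta,\qquad
 Q_e=\gamma\{x:|x|>|X_e|\},
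\]
where $\gamma$ is the standard Gaussian measure on $\R^\beta$ and
$\mathbb C=\R^2$. For $\beta=2$ this is the weight
$Q_e=\exp(-|H_{ij}|^2/\sigma_d^2)$ of \cite{Vecer}. In the iid model, marked by
a superscript, the $X_e$ are independent with law $\gamma$, so the $Q_e$ are
independent and uniform.

For $0<t<d$ let $\mathcal G_d(t)$ be the graph with edges $\{e:Q_e<t/d\}$. In
the iid model it is the Erd\H{o}s--R\'enyi graph $G(d,t/d)$. Write $\TV_d(t)$ for
the total variation distance between the laws of the process
$(\mathcal G_d(u))_{u\le t}$ in the two models. This process records the edges
of $\mathcal G_d(t)$ and their exact weights. Write
$\TV^{\rm gr}_d(t)\le\TV_d(t)$ for the distance between the laws of the single
graph $\mathcal G_d(t)$. We mostly work in the range
\begin{equation}\label{eq:range}
 1\le t\le\theta_0\sqrt d/L^2,
\end{equation}
with $\theta_0$ an arbitrary fixed constant. Constants may depend on $K$,
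$\theta_0$ and $\varepsilon$.

\begin{theorem}[The sharp threshold and its window]\label{thm:main}
Let $\beta\in\{1,2\}$ and assume \eqref{eq:bounded}.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item For every $\varepsilon>0$, uniformly in the range \eqref{eq:range},
\[
 \TV_d(t)\le C|\kappa_4|\frac{tL^2}{\sqrt d}+Cd^{\varepsilon}\sqrt{\frac td}.
\]
\item If $\kappa_4\to\kappa$ and $tL^2/\sqrt d\to\theta\in[0,\infty)$, then
\[
 \lim\TV_d(t)=\lim\TV_d^{\rm gr}(t)=\erf\Bigl(\frac{|\kappa|\theta}{8\beta}\Bigr),
 \qquad \erf(x)=\frac2{\sqrt\pi}\int_0^xe^{-u^2}\,du .
\]
\item Suppose that $\liminf|\kappa_4|>0$. Then $\TV_d(t)\to0$ if and only if
$tL^2/\sqrt d\to0$, and $\TV_d(t)\to1$ if and only if $tL^2/\sqrt d\to\infty$.
\end{enumerate}
\end{theorem}

\paragraph*{Proof outline}
Theorem~\ref{thm:cavity} places the Haar law within $d^\varepsilon\sqrt{t/d}$ of
an explicit tilt of the independent law (Proposition~\ref{prop:tilt}). To
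leading order, the logarithm of the tilt is a centered count of pairs of
adjacent edges. A martingale central limit theorem completes the proof in
Section~\ref{sec:tv}.

\medskip
For the spectrum $\lambda_k=k^{3/2}$ of \cite{CM}, Riemann sums give
$\kappa_4\to-10/77$, so part (c) applies.

\subsection{Connectivity and minimum spanning trees}
Let $\mathcal T_d$ be the MST for the weights $Q_e$, with a fixed rule for ties.

\begin{corollary}[Coupling of the spanning trees]\label{cor:mst}
Let $\beta\in\{1,2\}$, assume \eqref{eq:bounded}, and fix $\varepsilon>0$. The
two models can be coupled so that, with probability
$1-O(d^{-1/2+\varepsilon})$, the processes $(\mathcal G_d(u))_{u\le L^2}$ are
equal and the trees $\mathcal T_d$ have the same edges and the same weights. In
particular, in the Haar model:
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item $\Prob(\mathcal G_d(\log d+x)\text{ is connected})\to\exp(-e^{-x})$ for
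each real $x$. With probability tending to one, the process becomes connected
when its last isolated vertex disappears.
\item The MST weight satisfies
\[
 \sqrt d\Bigl(\sum_{e\in\mathcal T_d}Q_e-\zeta(3)\Bigr)
 \Longrightarrow N\bigl(0,\,6\zeta(4)-4\zeta(3)\bigr).
\]
\item With graph distances multiplied by $d^{-1/3}$, the tree $\mathcal T_d$ has
the scaling limit found in \cite{ABGM} for independent weights.
\end{enumerate}
\end{corollary}

Let $M_d$ be the MST weight for the reciprocal weights $|H_{ij}|^{-1}$, and let
$M_d^\iid$ be its analogue with $\sigma_dX_e^\iid/\sqrt\beta$ in place of
$H_{ij}$.

\begin{theorem}[Reciprocal edge weights]\label{thm:reciprocal}
Let $\beta\in\{1,2\}$, assume \eqref{eq:bounded}, and fix $\varepsilon>0$. The
laws of $M_d$ and $M_d^\iid$ are at total variation distance
$O(d^{-1/2+\varepsilon})$, and
\[
 \frac{\Var M_d}{\Var M_d^\iid}=1+O(d^{-1/2+\varepsilon}),\qquad
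 \frac{\E M_d}{\E M_d^\iid}=1+O(d^{-1+\varepsilon}).
\]
\end{theorem}

The different variance slopes fitted in \cite{CM} are therefore a finite-size
effect.

\paragraph*{Proof outline}
The coupling is Theorem~\ref{thm:main}(a) at $t=L^2$. Concentration of measure
turns it into a comparison of moments. Both statements are proved in
Section~\ref{sec:mst}.

\subsection{The conditional law of one entry}
Put $p=t/d$, define $a$ by $\gamma\{|x|>a\}=p$, and set
\[
 Y_e=\max(|X_e|,a),\qquad I_e=\ind_{\{|X_e|>a\}} .
\]
The array $Y$ carries the same information as $(\mathcal G_d(u))_{u\le t}$. Let
$h(x)=|x|^2-\beta$. Put $\eta(y)=\min(y,L)^2-\beta$ for $y>a$, and choose
$\eta(a)$ so that $\eta_e:=\eta(Y_e)$ has mean zero in the iid model. For large
$d$ we have $|\eta_e|\le L^2$ and $|\eta_e|\le CL^2(I_e+p)$. Write $f\sim e$
when the edges $f$ and $e$ have exactly one common vertex, and put
\[
 b_e=\frac{\kappa_4}{2\beta d}\sum_{f\sim e}\eta_f .
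\]
For a function $\Psi$ of an array $x=(x_f)$, let $\Pi_e\Psi$ be its average over
$x_e$ with respect to $\gamma$. Inside an expectation, functions of $x$ are
evaluated at $X$.

\begin{theorem}[One entry given the large entries]\label{thm:cavity}
Assume \eqref{eq:bounded} and \eqref{eq:range}, and fix $\varepsilon,n>0$. For
all large $d$, every edge $e$, and every bounded measurable function $\Psi$ of
$X_e$ and $(Y_f)_{f\ne e}$,
\[
 \bigl|\E\Psi-\E\,\Pi_e\bigl[(1+b_eh(x_e))\Psi\bigr]\bigr|
 \le d^{-1+\varepsilon}\,\E\,\Pi_e|\Psi|+d^{-n}\|\Psi\|_\infty .
\]
\end{theorem}

In other words, apart from a part of superpolynomially small mass, the
conditional density of $X_e$ with respect to $\gamma$ is
$1+b_eh+O(d^{-1+\varepsilon})$.

\paragraph*{Proof outline}
Proposition~\ref{prop:expansion} expands the Stein identity for $X_e$ in
derivatives of the test function. Proposition~\ref{prop:ibp} removes these
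derivatives at a cost involving only the large entries. In
Section~\ref{sec:cavity} the remaining cycle terms cancel by symmetry, and the
terms from adjacent edges give $b_e$.

\subsection{Organization of the proof}
The obstacle is that $\Psi$ may be arbitrarily rough in the large entries, of
which there are up to $d^{3/2}/L^2$. The gradients of these entries on the
group turn out to be almost orthonormal (Section~\ref{sec:group}). We can
therefore move any one of them while holding the others fixed, and integrate by
parts along that motion (Section~\ref{sec:ibp}). Since $\Psi$ ignores the small
entries, a coefficient tensor then matters only through its restriction to a
sparse graph. This makes a short expansion accurate to order $1/d$
(Section~\ref{sec:expansion}).

Several ingredients have earlier sources. Inverting a Gram matrix of gradients
is the basic device of Malliavin calculus \cite{Nualart}. Stein identities
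coming from infinitesimal rotations were used by Chatterjee and Meckes
\cite{ChM}. Iterated Stein identities appear in Fathi \cite{Fathi} and, for
spherical graphs, in Luo \cite{Luo}. The relation between cumulants of entries
and free cumulants is due to Collins, Mingo, \'Sniady and Speicher \cite{CMSS}.
The passage from sign vectors to an operator norm in Lemma~\ref{lem:gram} is in
the spirit of Bilu and Linial \cite{BL}.

\section{Derivatives on the group and the graph of large entries}\label{sec:group}
We normalize $\bar\lambda_d=0$ and $v_d=1$, so that $\|H\|_\op\le K$. For
$\beta=1$ we may take $U\in SO(d)$, because $\Lambda_d$ commutes with
$\diag(-1,1,\ldots,1)$. We assume \eqref{eq:range} and take $d$ large. Thus
$t^2\le d$ and $a\asymp\sqrt L$.

A quantity is \emph{negligible} if it is $O(d^{-n})$ for every $n$. An event has
\emph{overwhelming probability} if the probability of its complement is
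negligible. We write $\xi\prec\rho$ if, for each $\varepsilon>0$,
$|\xi|\le d^\varepsilon\rho$ with overwhelming probability. For expressions
depending on a bounded function $\Psi$, the notation
$\mathcal A(\Psi)=O_\prec(\mathcal B(\Psi))$ means that
\[
 |\mathcal A(\Psi)|\le d^\varepsilon\mathcal B(\Psi)+d^{-n}\|\Psi\|_\infty
 \qquad\text{for all }\varepsilon,n>0\text{ and }d\ge d_0(\varepsilon,n).
\]
All estimates are uniform in $\Psi$, $t$, the spectrum and the vertex labels, so
they can be summed over polynomially many terms.

We use the following concentration inequality \cite[Theorem~5.17]{Meckes}. If
$G$ is real and $\ell$-Lipschitz on $U(d)$ or $SO(d)$ for the Hilbert--Schmidt
metric, then
\begin{equation}\label{eq:conc}
 \Prob(|G-\E G|\ge u)\le2\exp\bigl(-(d-2)u^2/(24\ell^2)\bigr).
\end{equation}
Since $\E H^n=m_nI$, it gives for each fixed $n$
\begin{equation}\label{eq:entries}
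 (H^n)_{ij}-m_n\delta_{ij}\prec d^{-1/2}.
\end{equation}
It also shows that $|X_e|\le L$ with overwhelming probability, while
$|X_e|\le C\sqrt d$ always. A fixed polynomial in a bounded number of entries
can thus be cut off at $|x_e|\le L$ and treated as a factor of size $L^C$, both
under $\E$ and under $\gamma$.

Index the real coordinates of $X$ by $\mu$, and write $\mu\in e$ for the $\beta$
coordinates of the edge $e=\{i,j\}$. With $E_{ij}$ the matrix units, let $M_\mu$
be $(E_{ij}+E_{ji})/\sqrt2$ for the real part and
$\sqrt{-1}\,(E_{ij}-E_{ji})/\sqrt2$ for the imaginary part. The matrix $H$ is
isotropic in the space of traceless self-adjoint matrices, which has dimension
$(d-1)(\beta d+2)/2$. Hence
\[
 X_\mu=\nu\tr(M_\mu H),\qquad \nu^2=\frac{(d-1)(\beta d+2)}{2d},\qquad
 \E X_\mu X_{\mu'}=\delta_{\mu\mu'} .
\]

Let $(\Omega_\alpha)$ be a Hilbert--Schmidt orthonormal basis of the Lie algebra
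$\mathfrak g$, and define
\[
 D_\alpha G(U)=(\beta d)^{-1/2}\frac{d}{ds}G(Ue^{s\Omega_\alpha})\Big|_{s=0},
 \qquad \Gamma(G,G')=\sum_\alpha D_\alpha G\,D_\alpha G' .
\]
Then $\E D_\alpha G=0$ and $D_\alpha H^n=(\beta d)^{-1/2}[H^n,\Omega_\alpha]$.
Let $D^rG$ be the array of all $r$-fold derivatives. Bars $|\cdot|$ denote the
Euclidean norm of an array, and $|G|_r=\sum_{k\le r}|D^kG|$.

\begin{lemma}\label{lem:calculus}
Fix $n,n',r\ge1$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item For smooth $G$, we have
$\E[((H^n)_{ij}-m_n\delta_{ij})G]=\E\,\Gamma((H^n)_{ij},G)$.
\item $d\,\Gamma((H^n)_{ij},(H^{n'})_{kl})$ is a linear combination, with
boundedly many bounded coefficients, of products of two entries of powers of
$H$ whose four indices are $i,j,k,l$ in some order.
\item For every constant matrix $M$,
\[
 |D^r\tr(MH^n)|\le Cd^{-1/2}\|M\|_\HS,\qquad
 \Bigl\|\sum_{\alpha_1,\ldots,\alpha_r}
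 (D_{\alpha_1}\cdots D_{\alpha_r}H)^2\Bigr\|_\op\le C .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The sum $\sum_\alpha(\Omega_\alpha)_{ij}(\Omega_\alpha)_{kl}$ equals
$-\delta_{il}\delta_{jk}$ for $\beta=2$, and
$\frac12(\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk})$ for $\beta=1$. This
gives (b). It also gives $\sum_\alpha D_\alpha^2H^n=-(H^n-m_nI)$, and (a) follows
on integrating by parts. Finally, it gives
$\sum_\alpha\Omega_\alpha^*\Omega_\alpha\preceq\beta d\,I$, whence
\begin{equation}\label{eq:commutator}
 (\beta d)^{-1}\sum_\alpha\|[\Omega_\alpha,M]\|_\HS^2\le4\|M\|_\HS^2 .
\end{equation}
An $r$-fold derivative of $\tr(MH^n)$ equals
$(\beta d)^{-1/2}\tr(\Omega_{\alpha_1}[M',H^n])$, where $M'$ is obtained from $M$
by $r-1$ commutators with the matrices $(\beta d)^{-1/2}\Omega_{\alpha_k}$.
Bessel's inequality in $\alpha_1$ and \eqref{eq:commutator} in the other indices
give the first bound in (c). The second follows by induction on $r$ from
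$[G,\Omega]^*[G,\Omega]\preceq2\Omega^*G^*G\Omega+2G^*\Omega^*\Omega G$.
\end{proof}

Let $B=\{f:|X_f|>a-1/a\}$, a graph slightly larger than $\mathcal G_d(t)$.
Throughout, $F$ is a deterministic set of at most four edges. With $\mathsf J$
the all-ones matrix, put
\[
 \mathsf B=(\text{adjacency matrix of }B\cup F)+p\mathsf J,\qquad
 \mathsf E=I+\mathsf J/d .
\]
By \eqref{eq:entries} and Lemma~\ref{lem:calculus}(c), for fixed $n,r\ge0$,
\begin{equation}\label{eq:entry-size}
 |(H^n)_{ij}|_r^2\prec\mathsf E_{ij}.
\end{equation}

\begin{lemma}[Degrees and walks]\label{lem:walks}
With overwhelming probability, $B$ has maximum degree at most $C(t+L^2)$.
Moreover, for $i\ne j$ and $k=2,3,4$,
\begin{equation}\label{eq:walks}
 (\mathsf B^k)_{ij}\le\bigl(\mathsf E(\mathsf B\mathsf E)^k\bigr)_{ij}\prec t^{k-2}.
\end{equation}
\end{lemma}
\begin{proof}
We use the polar representation from \cite[Lemma~12]{Vecer}. Given the first two
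columns of $U$, the others form a Haar basis of the orthogonal complement. So
the block $(H_{ik})_{i\le2<k}$ has the conditional law of
$\Sigma^{1/2}(gg^*)^{-1/2}g$. Here $g$ is a $2\times(d-2)$ matrix of independent
entries with law $\gamma$, and
$\Sigma_{ij}=(H^2)_{ij}-\sum_{k\le2}H_{ik}H_{kj}$. The entries of $\Sigma-I$ and
of $gg^*/(\beta d)-I$ are $\prec d^{-1/2}$. On a suitable probability space,
\begin{equation}\label{eq:rows}
 \max_{i\le2<k}|X_{ik}-g_{ik}|\prec d^{-1/2}.
\end{equation}
Since $\gamma\{|x|>a-2/a\}\le Cp$ and $dp^2\le1$, binomial tail bounds show that,
with overwhelming probability, vertex $1$ has degree at most $C(t+L^2)$, and
vertices $1,2$ have at most $L^2$ common neighbours. The same holds for all
vertices by symmetry and a union bound.

Thus the row sums of $\mathsf B$ are $\prec t$, its entries are at most $2$,
$(\mathsf B^2)_{jj}\prec t$, and $(\mathsf B^2)_{ij}\prec1$ for $i\ne j$. For
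$k=3,4$, separating the term $l=j$ gives
\[
 (\mathsf B^k)_{ij}=\sum_l(\mathsf B^{k-2})_{il}(\mathsf B^2)_{lj}
 \prec t^{k-2}+t .
\]
Every other term in the expansion of $\mathsf E(\mathsf B\mathsf E)^k$ contains a
factor $\mathsf J/d$, so its entries are $\prec t^k/d\le t^{k-2}$.
\end{proof}

Let $\tau_{\mu\mu'}=\Gamma(X_\mu,X_{\mu'})$ be the Gram matrix of the gradients
of the entries. Lemma~\ref{lem:calculus}(a) gives $\E\tau=I$. With
$M_v=\sum_\mu v_\mu M_\mu$,
\begin{equation}\label{eq:tau}
 \langle v,\tau v'\rangle
 =\frac{\nu^2}{\beta d}\bigl\langle[H,M_v],[H,M_{v'}]\bigr\rangle_\HS .
\end{equation}
The graph $B$ depends on $H$, so we bound $\tau-I$ on all sparse graphs at once.

\begin{lemma}[Almost orthonormal gradients]\label{lem:gram}
With overwhelming probability, for every $F$, the restriction of $\tau-I$ to the
coordinates of $B\cup F$ has operator norm at most $1/4$.
\end{lemma}
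\begin{proof}
By Lemma~\ref{lem:walks}, we may assume that all the graphs $B\cup F$ have
maximum degree at most $d_*=C\sqrt d/L^2$. Let $v,v'$ have entries in
$\{0,\pm1\}$, with $k\ge k'\ge1$ nonzero entries respectively, and let each be
supported on a graph of maximum degree at most $d_*$. Then $\|M_v\|_\op\le d_*$
and $\|M_{v'}\|_\HS=\sqrt{k'}$. The gradient of \eqref{eq:tau} with respect to
$H$ is a bounded multiple of $[M_v,[H,M_{v'}]]+[M_{v'},[H,M_v]]$. So
\eqref{eq:tau} is $Cd_*\sqrt{k'}$-Lipschitz in $U$, and \eqref{eq:conc} yields
\[
 \Prob\Bigl(|\langle v,(\tau-I)v'\rangle|>\frac{\sqrt{kk'}}{12L}\Bigr)
 \le2\exp\Bigl(-\frac{cdk}{L^2d_*^2}\Bigr)\le2e^{-c'kL^2}.
\]
For given $k$ there are at most $e^{CkL}$ pairs $(v,v')$. Hence, with
overwhelming probability, the event on the left fails for all pairs.

Now let $v$ be a unit vector supported on $B\cup F$. Write
$v=\int_0^\infty v^{(u)}du$, where
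$v^{(u)}_\mu=\operatorname{sgn}(v_\mu)\ind_{\{|v_\mu|>u\}}$. If
$v_1^*\ge v_2^*\ge\cdots$ are the moduli of the at most $d^2$ coordinates of
$v$, then
\[
 \int_0^\infty|v^{(u)}|\,du=\sum_kv_k^*(\sqrt k-\sqrt{k-1})
 \le\Bigl(\sum_{k\le d^2}\frac1k\Bigr)^{1/2}\le\sqrt{3L}.
\]
By bilinearity, $|\langle v,(\tau-I)v\rangle|\le3L/(12L)=1/4$.
\end{proof}

\section{Integration by parts with the large entries fixed}\label{sec:ibp}
A smooth function $\Psi$ of $x=(x_f)$ is \emph{flat outside $F$} if, for each
$f\notin F$, its gradient in $x_f$ vanishes on $\{|x_f|<a\}$. Derivatives of a
flat function are flat. Let $\mathcal D_F$ consist of the functions flat outside
$F$ that are bounded together with all their derivatives.

Choose a smooth radial $w:\R^\beta\to[0,1]$ that equals $1$ on $\{|x|\ge a\}$,
vanishes on $\{|x|\le a-1/a\}$, and has derivatives of order $r$ bounded by
$C_ra^r$. Let $W_F$ be the diagonal matrix whose entry at $\mu\in f$ is $w(X_f)$
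for $f\notin F$ and $1$ for $f\in F$. If $\Psi$ is flat outside $F$, then
\begin{equation}\label{eq:flat}
 \nabla^k\Psi(X)=W_F^{\otimes k}\,\nabla^k\Psi(X).
\end{equation}

Put $\mathsf K_F=W_F(\tau-I)W_F$. We remove the event where $\mathsf K_F$ is large
by a smooth cutoff. Let $\chi_0:\R\to[0,1]$ be smooth, equal to $1$ on
$(-\infty,1/4]$ and to $0$ on $[1/2,\infty)$, and define
\[
 \chi=\chi_0\Bigl(\sum_{|F|\le4}\tr(2\mathsf K_F)^{2\lceil10L\rceil}\Bigr).
\]
On the support of $\chi$ we have $\|\mathsf K_F\|_\op<1/2$ for all $F$. It follows
that the derivatives of $\chi$ of each fixed order are polynomially bounded. On
the event of Lemma~\ref{lem:gram}, the argument of $\chi_0$ is at most
$Cd^{10}4^{-10L}=o(1)$. So, with overwhelming probability, $\chi=1$ and all its
derivatives vanish.

Let $\rho$ be deterministic, with $d^{-C}\le\rho\le d^C$. A smooth array-valued
function $G$ on the group has \emph{size $\rho$} if, for each $r$, the quantity
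$|G|_r$ is polynomially bounded in $d$ and $|G|_r\prec\rho$. Given the polynomial
bounds, this is equivalent to $\|\,|G|_r\|_q\le d^\varepsilon\rho$ for all fixed
$r,q,\varepsilon$ and large $d$. For an array $V=(V_\alpha)$, each $V_\alpha$
itself an array, put $\dv V=\sum_\alpha D_\alpha V_\alpha$.

\begin{lemma}[The divergence preserves size]\label{lem:div}
If $V$ has size $\rho$, then so does $\dv V$.
\end{lemma}
\begin{proof}
Identify $V$ with $\sum_\alpha V_\alpha\Omega_\alpha$. The commutation relations
of the $D_\alpha$ give
\[
 D_\alpha\dv V=\dv\bigl(D_\alpha V+(\beta d)^{-1/2}[\Omega_\alpha,V]\bigr).
\]
By \eqref{eq:commutator} and induction, $D^r\dv V=\dv V^{(r)}$, where $V^{(r)}$
has size $\rho$. For even $q\ge2$ and $G=\dv V^{(r)}$, integration by parts and
H\"older's inequality give
\[
 \E|G|^q=-\E\bigl\langle V^{(r)},D(|G|^{q-2}G)\bigr\rangle
 \le(q-1)\|V^{(r)}\|_q\,\|G\|_q^{q-2}\,\|DG\|_q .
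\]
Thus the numbers $A_r=\|D^r\dv V\|_q/\rho$ satisfy
$A_r^2\le d^\varepsilon A_{r+1}$. The pointwise bound $|\dv V^{(r)}|\le
d\,|DV^{(r)}|$ gives $A_r\le d^2$ for each fixed $r$, and also the required
polynomial bounds. After $k$ iterations, $A_r\le d^{\varepsilon+2^{1-k}}$. Both
$k$ and $\varepsilon$ are arbitrary.
\end{proof}

\begin{proposition}[Removing derivatives]\label{prop:ibp}
Fix $k\ge1$. Let $T=(T_{\mu_1\ldots\mu_k})$ be a smooth function on the group
that vanishes outside the support of $\chi$. Suppose that, for each $r$, the
quantity $|T|_r$ is polynomially bounded and
\begin{equation}\label{eq:restricted}
 \sum_{\mu_1,\ldots,\mu_k\in B\cup F}|T_{\mu_1\ldots\mu_k}|_r^2\prec\rho^2 .
\end{equation}
Then there is a function $\Xi$ of size $\rho$ such that
\[
 \E\sum_{\mu_1,\ldots,\mu_k}T_{\mu_1\ldots\mu_k}\,
 \partial_{\mu_1}\cdots\partial_{\mu_k}\Psi=\E[\Xi\Psi]
\]
for every $\Psi$ flat outside $F$. For $\Psi\in\mathcal D_F$, this is
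$O_\prec(\rho\,\E|\Psi|)$.
\end{proposition}
\begin{proof}
We may assume that $T$ is real. Lemma~\ref{lem:calculus}(c) gives $|D^rX_\mu|\le C$
for $r\ge1$, so $|w(X_f)|_r\le L^{C_r}\ind_{\{f\in B\}}$. Hence
$W_F^{\otimes k}T$ has size $\rho$. By \eqref{eq:flat}, we may replace $T$ by this
tensor.

Call an operator-valued function $\mathsf M$ \emph{tame} if, for each $r\ge0$,
$|D^r(\mathsf Mv)|\le L^{C_r}|v|$ for all constant $v$. This is an operator norm
bound, so it survives tensoring with an identity. By the Leibniz rule, sums and
products of tame operators are tame, and tame operators preserve size. Since
$D_\alpha\mathsf M^{-1}=-\mathsf M^{-1}(D_\alpha\mathsf M)\mathsf M^{-1}$, the
inverse of a tame operator is tame wherever it is bounded by a constant.

The diagonal matrix $W_F$ is tame. By the second bound of
Lemma~\ref{lem:calculus}(c), left and right multiplication by $H$ are tame. Let
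$\mathsf N=(D_\alpha X_\mu)_{\mu,\alpha}$ be the Jacobian of $X$. Both
$\mathsf N$ and $\mathsf N^*$ are commutators with $H$, composed with bounded
constant maps. So they are tame, and so is $\tau=\mathsf N\mathsf N^*$. Therefore
\[
 \mathsf V=\mathsf N^*W_F(I+\mathsf K_F)^{-1}
\]
is tame on the open set $\{\|\mathsf K_F\|_\op<1/2\}$, which contains the support
of $\chi$.

Let $\Phi$ be flat outside $F$, and put $u=\nabla\Phi(X)$. Then
$D\Phi(X)=\mathsf N^*u$ and $W_Fu=u$, so
\[
 W_F\mathsf N\,D\Phi(X)=W_F\tau W_Fu=(I+\mathsf K_F)u .
\]
That is, $u=\mathsf V^*D\Phi(X)$. For smooth $v$ vanishing outside the support of
$\chi$, it follows that
\[
 \E\langle v,\nabla\Phi\rangle=\E\langle\mathsf Vv,D\Phi\rangle
 =-\E[\Phi\,\dv(\mathsf Vv)] .
\]
Apply this in the first index of $T$, with
$\Phi=\partial_{\mu_2}\cdots\partial_{\mu_k}\Psi$. The resulting tensor has one
index fewer and still vanishes outside the support of $\chi$. It has size $\rho$
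by Lemma~\ref{lem:div}. After $k$ steps we obtain $\Xi$. The last assertion
follows by separating the event $\{|\Xi|>d^\varepsilon\rho\}$.
\end{proof}

\section{The Stein expansion and the fourth free cumulant}\label{sec:expansion}
Let $S=\sum_\mu M_\mu\partial_\mu$. This is a matrix with zero diagonal whose
entries are commuting differential operators. In products with entries of $H$,
they are understood to act on the test function only.

\begin{proposition}\label{prop:expansion}
Let $\mu\in e\in F$ and $\Psi\in\mathcal D_F$. Let $\Phi=\partial^\bi\Psi$, where
$\bi$ is a multi-index of order at most two in the coordinates of $F$. Then, for
a number $c_3=O(d^{-1/2})$,
\begin{equation}\label{eq:fine}
 \E[\chi(X_\mu-\partial_\mu)\Phi]
 =c_3\E[\chi\tr(M_\mu S^2)\Phi]
 +\frac{2\kappa_4}{\beta d}\E[\chi\tr(M_\mu S^3)\Phi]
 +O_\prec(d^{-1}\E|\Psi|).
\end{equation}
Moreover,
\begin{equation}\label{eq:coarse}
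 \E[\chi(X_\mu-\partial_\mu)\Phi]=O_\prec(d^{-1/2}\E|\Psi|).
\end{equation}
\end{proposition}
\begin{proof}
Write $e=\{i,j\}$, $z=2\nu/(\beta d)$ and $Z=zS$. A \emph{word of length $k$} is
a product
\[
 \mathsf w=G_0ZG_1\cdots ZG_k,
\]
where each $G_l$ is a power of $H$, possibly the identity. Its value is
$\langle\mathsf w\rangle=\nu\E[\chi\tr(M_\mu\mathsf w)\Phi]$. We wish to compute
$\langle H\rangle=\E[\chi X_\mu\Phi]$. Every term below will be estimated by
Proposition~\ref{prop:ibp}. The fixed derivatives $\partial^\bi$ do not change
the sum \eqref{eq:restricted}.

\emph{The value of a long word.} The coefficient of
$\partial_{\mu_1}\cdots\partial_{\mu_k}$ in a word of length $k$ is
\[
 \nu z^k\tr(M_\mu G_0M_{\mu_1}G_1\cdots M_{\mu_k}G_k),
 \qquad \nu z^k=O(d^{(1-k)/2}).
\]
For $k=2,3,4$, \eqref{eq:entry-size} and \eqref{eq:walks} show that the sum
\eqref{eq:restricted} is $\prec d^{1-k}t^{k-2}$. Hence
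\begin{equation}\label{eq:word}
 \langle\mathsf w\rangle=O_\prec\bigl(d^{(1-k)/2}t^{(k-2)/2}\,\E|\Psi|\bigr),
 \qquad k=2,3,4 .
\end{equation}
For $k=4$ the factor is $t\,d^{-3/2}\le d^{-1}$.

\emph{A replacement rule.} For $\Omega\in\mathfrak g$ we have
$\sum_\alpha\Omega_\alpha\tr(\Omega\Omega_\alpha)=-\Omega$. Also
$D_\alpha\Phi'(X)=\nu(\beta d)^{-1/2}\tr([S,H]\Omega_\alpha)\Phi'$ for every smooth
$\Phi'$. Together these give
\[
 \Gamma\bigl((H^n)_{uv},\Phi'(X)\bigr)=\tfrac12\bigl[H^n,[H,Z]\bigr]_{uv}\Phi' .
\]
Take a word of length $k\le3$ with a factor $H^n$, $n\ge1$. Write it in entries
and apply Lemma~\ref{lem:calculus}(a) to that factor. The terms in which $\Gamma$
acts on the test function, together with the mean $m_n$, amount to the
replacement
\begin{equation}\label{eq:rule}
 H^n\ \longrightarrow\ m_nI+\tfrac12\bigl(H^{n+1}Z-H^nZH-HZH^n+ZH^{n+1}\bigr).
\end{equation}
There are two further kinds of terms.

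When $\Gamma$ acts on $\chi$, the coefficient and all its derivatives vanish with
overwhelming probability. Such a term is negligible relative to
$\|\Psi\|_\infty$, by Proposition~\ref{prop:ibp}, or directly if it contains no
derivative of $\Psi$.

When $\Gamma$ acts on another factor $G_l$, we use Lemma~\ref{lem:calculus}(b).
The coefficient is a sum of boundedly many terms, each equal to
$O(d^{-1}\nu z^k)$ times a product of $k+1$ entries of powers of $H$. The indices
of these entries form a pairing of $i$, $j$ and the $2k$ endpoints of the
differentiated edges. Bound the squared entries by \eqref{eq:entry-size}, and sum
over all values of the endpoints. A pair of two endpoints contributes
$\sum_{u,v}\mathsf E_{uv}=2d$. An endpoint paired with $i$ or $j$ contributes $2$,
and the pair $(i,j)$ contributes $\mathsf E_{ij}=1/d$. Whether or not $i$ is
paired with $j$, the total is $O(d^{k-1})$. So the sum \eqref{eq:restricted} is
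$\prec d^{-2}d^{1-k}d^{k-1}=d^{-2}$.

Thus \eqref{eq:rule} preserves the value of a word of length at most three, up to
$O_\prec(d^{-1}\E|\Psi|)$.

\emph{The coefficients.} Start from the word $H$ and apply \eqref{eq:rule}
repeatedly, discarding words of length four by \eqref{eq:word}. Each application
either lengthens a word or removes one of its nontrivial factors. After boundedly
many steps, only a polynomial in $Z$ of degree at most three is left.

To identify it, define $R_0=1$ and $R_n\in\R[Z]/(Z^4)$, $n\ge1$, by
\[
 R_n=m_n+Z(R_{n+1}-R_nR_1).
\]
This determines the coefficients successively. The element of $\R[Z]/(Z^4)$
obtained from a word by substituting $R_n$ for each factor $H^n$ is unchanged by
\eqref{eq:rule}. So the polynomial left at the end is $R_1$. Using $m_1=0$ and
$m_2=1$, we find in turn
\begin{gather*}
 R_1=Z+O(Z^2),\qquad R_3=m_3+m_4Z+O(Z^2),\qquad
 R_2=1+m_3Z+(m_4-1)Z^2+O(Z^3),\\
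 R_1=Z(R_2-R_1^2)=Z+m_3Z^2+(m_4-2)Z^3 .
\end{gather*}
Finally, $\tr(M_\mu S)=\partial_\mu$, $\nu z=1+O(d^{-1})$, and
$\nu z^3=\frac2{\beta d}(1+O(d^{-1}))$. The two relative errors are absorbed by
Proposition~\ref{prop:ibp} and \eqref{eq:word}. This proves \eqref{eq:fine} with
$c_3=m_3\nu z^2$. Applying \eqref{eq:word} to $Z^2$ and $Z^3$ gives
\eqref{eq:coarse}.
\end{proof}

All the error terms in this proof have the form $\E[\Xi\Psi]$, in an identity
valid for every flat $\Psi$. Hence \eqref{eq:coarse} also holds when $\Psi$ is
multiplied by a fixed polynomial in $x_F$.

\section{The conditional law of one entry}\label{sec:cavity}
Call a function \emph{$F$-measurable} if it is a Borel function of $x_F$ and
$(x_f\ind_{\{|x_f|>a\}})_{f\notin F}$. Let $\mathcal D_e^{\rm rad}$ consist of the
functions in $\mathcal D_{\{e\}}$ that depend on each $x_f$, $f\ne e$, only through
$|x_f|$.

We will need the following density remark. Put
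$\iota(x)=x\exp(-1/(|x|^2-a^2))$ for $|x|>a$, and $\iota(x)=0$ otherwise. This map
is smooth, and injective on $\{|x|>a\}$. Smooth compactly supported functions of
$x_F$ and $(\iota(x_f))_{f\notin F}$ belong to $\mathcal D_F$. They approximate any
bounded $F$-measurable function in $L^1$ of any finite measure, without
increasing the supremum norm. With $|\iota(x_f)|^2$ in place of $\iota(x_f)$, the
same holds for $\mathcal D_e^{\rm rad}$ and functions of $X_e$ and
$(Y_f)_{f\ne e}$. Inequalities between integrals of $\Psi$ and $|\Psi|$ therefore
extend from smooth to measurable $\Psi$.

We also use the usual solution of Stein's equation in the variable $x_f$. Let
$P_s\Psi$ be the average of $\Psi$ after $x_f$ is replaced by
$x_f'=e^{-s}x_f+\sqrt{1-e^{-2s}}\,g$, where $g$ has law $\gamma$. For
$\Psi\in\mathcal D_F$ and $f\in F$, put
\begin{equation}\label{eq:stein}
 G=\int_0^\infty\nabla_fP_s\Psi\,ds,\qquad\text{so that}\qquad
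 \Psi-\Pi_f\Psi=\sum_{\mu\in f}(x_\mu-\partial_\mu)G_\mu .
\end{equation}
The components of $G$ lie in $\mathcal D_F$. They lie in $\mathcal D_f^{\rm rad}$
if $\Psi$ does. Gaussian integration by parts gives $|G|\le\mathcal R|\Psi|$, where
\[
 \mathcal R\Psi(x)=\int_0^\infty\frac{e^{-s}}{\sqrt{1-e^{-2s}}}
 \int|g|\,\Psi(x_f',x_{-f})\,\gamma(dg)\,ds .
\]
If $x_f$ has law $\gamma$, then so does $x_f'$, and the conditional mean of $|g|$
given $x_f'$ is at most $C+|x_f'|$. Consequently,
\begin{equation}\label{eq:R}
 \|\mathcal R\Psi\|_\infty\le C\|\Psi\|_\infty,\qquad
 \Pi_f\mathcal R|\Psi|\le CL\,\Pi_f|\Psi|+Ce^{-L^2/4}\|\Psi\|_\infty .
\end{equation}

\begin{lemma}[Resampling one entry]\label{lem:resample}
For $f\in F$ and bounded $F$-measurable $\Psi$,
\[
 \E\Psi=\E\,\Pi_f\Psi+O_\prec\bigl(d^{-1/2}\,\E\,\Pi_f|\Psi|\bigr).
\]
In particular, $\E|\Psi|$ and $\E\,\Pi_f|\Psi|$ are interchangeable in error terms.
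\end{lemma}
\begin{proof}
When no derivative of a test function is present, the factor $\chi$ can be
inserted or removed at negligible cost. So \eqref{eq:coarse} and \eqref{eq:stein}
give
\[
 \E\Psi-\E\,\Pi_f\Psi=O_\prec(d^{-1/2}\,\E\mathcal R|\Psi|),
\]
first for $\Psi\in\mathcal D_F$ and then for all bounded $F$-measurable $\Psi$.
Apply this to $\mathcal R^k|\Psi|$ and use \eqref{eq:R}. For each fixed $k$, up to
a negligible multiple of $\|\Psi\|_\infty$,
\[
 \E\mathcal R^k|\Psi|\le(CL)^k\,\E\,\Pi_f|\Psi|+d^{-1/3}\,\E\mathcal R^{k+1}|\Psi| .
\]
After $k$ iterations the remainder is at most $C^{k+1}d^{-k/3}\|\Psi\|_\infty$.
Since $k$ is arbitrary, $\E\mathcal R|\Psi|=O_\prec(\E\,\Pi_f|\Psi|)$.
\end{proof}

Let $\He_\bi$ be the monic Hermite polynomial with multi-index $\bi$, and write
$\Pi_{F'}=\prod_{f\in F'}\Pi_f$.

\begin{lemma}[Derivatives in a few edges]\label{lem:local}
Let $\Psi\in\mathcal D_{\{e\}}$, and let $F'$ be a set of at most three edges other
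than $e$. Let $\bi$ be a multi-index of order at most three in the coordinates of
$F=F'\cup\{e\}$ that involves every edge of $F'$. Then
\[
 \E[\chi\,\partial^\bi\Psi]=\E\,\Pi_{F'}(\He_\bi\Psi)
 +O_\prec\Bigl(d^{-1/2}\,\E\Bigl[|\Psi|\prod_{f\in F'}(I_f+p)\Bigr]\Bigr).
\]
\end{lemma}
\begin{proof}
Let $\mathsf z_f$ be the operation of setting $x_f=0$, and put
$\widetilde\Psi=\prod_{f\in F'}(1-\mathsf z_f)\Psi\in\mathcal D_F$. Since $\bi$
involves every edge of $F'$,
\[
 \partial^\bi\widetilde\Psi=\partial^\bi\Psi,\qquad
 \Pi_{F'}(\He_\bi\widetilde\Psi)=\Pi_{F'}(\He_\bi\Psi).
\]
By \eqref{eq:coarse}, an outermost derivative $\partial_\mu$ can be replaced by
multiplication by $x_\mu$. Induction on the order, using the Hermite recurrence
and the identity
$x_\mu\partial_\mu^k=\partial_\mu^kx_\mu-k\partial_\mu^{k-1}$, gives
\[
 \E[\chi\,\partial^\bi\widetilde\Psi]
 =\E[\He_\bi\widetilde\Psi]+O_\prec(d^{-1/2}\E|\widetilde\Psi|).
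\]
Applying Lemma~\ref{lem:resample} to each edge of $F'$, we obtain the stated main
term, with error $O_\prec(d^{-1/2}\E\,\Pi_{F'}|\widetilde\Psi|)$.

By flatness, $\widetilde\Psi$ vanishes unless $I_f=1$ for all $f\in F'$. Flatness
also gives $\Pi_f(I_f\,\mathsf z_f|\Psi|)=p\,\mathsf z_f|\Psi|\le2p\,\Pi_f|\Psi|$.
Expanding the product that defines $\widetilde\Psi$, we get
\[
 \Pi_{F'}|\widetilde\Psi|\le C\,\Pi_{F'}\Bigl(|\Psi|\prod_{f\in F'}(I_f+p)\Bigr).
\]
Lemma~\ref{lem:resample} removes $\Pi_{F'}$ from the expectation of the right-hand
side.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cavity}]
Take $e=\{1,2\}$, $\mu\in e$ and $\Psi\in\mathcal D_e^{\rm rad}$. We evaluate the
right-hand side of \eqref{eq:fine} with $\Phi=\Psi$. The entry $(S^k)_{12}$ is a
sum over walks of length $k$ from $1$ to $2$. We have
$S_{uv}S_{vu}=\frac12\Delta_{\{u,v\}}$, where $\Delta_f$ is the Laplacian in
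$x_f$. For $k=2$ every walk is a path. For $k=3$ the walks that are not paths
are $1,u,1,2$ and $1,2,u,2$. Therefore
\[
 \tr(M_\mu S^2)=\mathcal P_2,\qquad
 \tr(M_\mu S^3)=\mathcal P_3+\frac12\Bigl(\Delta_e+\sum_{f\sim e}\Delta_f\Bigr)\partial_\mu .
\]
Here $\mathcal P_k$ is a sum over the paths of length $k$ from $1$ to $2$. Each
path contributes boundedly many terms, with bounded coefficients, and each term
has exactly one derivative in every edge of the path.

Apply Lemma~\ref{lem:local} to these terms. For a path, the main term is zero,
because $\Psi$ is even and $\He_\bi$ is odd in each edge of the path. The sum of
$\prod(I_f+p)$ over the paths is at most $(\mathsf B^k)_{12}\prec t^{k-2}$. So the
contributions of $\mathcal P_2$ and $\mathcal P_3$ to \eqref{eq:fine} are
\[
 O_\prec(d^{-1/2}\cdot d^{-1/2}\,\E|\Psi|)\qquad\text{and}\qquad
 O_\prec(d^{-1}\cdot d^{-1/2}t\,\E|\Psi|).
\]
Both are $O_\prec(d^{-1}\E|\Psi|)$, as is the contribution of
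$\Delta_e\partial_\mu$.

For $f\sim e$, the Hermite polynomial of $\Delta_f\partial_\mu$ is $x_\mu h(x_f)$.
Since $\Psi$ depends on $x_f$ only through $\max(|x_f|,a)$, we may replace
$h(x_f)$ by $\eta_f$ under $\Pi_f$, at negligible cost.
Lemmas~\ref{lem:local} and~\ref{lem:resample} then give
\[
 \E[\chi\,\Delta_f\partial_\mu\Psi]
 =\E[X_\mu\eta_f\Psi]+O_\prec\bigl(d^{-1/2}\E[(I_f+p)|\Psi|]\bigr).
\]
As $\sum_{f\sim e}(I_f+p)\prec t\le\sqrt d$, we conclude that
\begin{equation}\label{eq:score}
 \E[\chi(X_\mu-\partial_\mu)\Psi]=2\,\E[b_eX_\mu\Psi]+O_\prec(d^{-1}\E|\Psi|).
\end{equation}

Now apply \eqref{eq:score} to the components of the function $G$ in
\eqref{eq:stein}, with $f=e$:
\[
 \E\Psi-\E\,\Pi_e\Psi=\E[b_e\,2X_e\cdot G]+O_\prec(d^{-1}\E|G|).
\]
The factor $b_e$ does not depend on $x_e$, and $b_e\prec t/d\le d^{-1/2}$. By
Lemma~\ref{lem:resample}, the first term on the right is
$\E[b_e\Pi_e(2x_e\cdot G)]+O_\prec(d^{-1}\E\,\Pi_e|G|)$. Since $2x=\nabla h$ and
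$h$ has Gaussian mean zero,
\[
 \Pi_e(2x_e\cdot G)=\Pi_e\bigl(h\,(\Psi-\Pi_e\Psi)\bigr)=\Pi_e(h\Psi).
\]
By \eqref{eq:R}, the errors are $O_\prec(d^{-1}\E\,\Pi_e|\Psi|)$. This proves the
theorem for $\Psi\in\mathcal D_e^{\rm rad}$, and the density remark gives the
general case.
\end{proof}

\section{Total variation and the critical window}\label{sec:tv}
Let $\mathsf P$ and $\mathsf P_0$ be the laws of $Y$ in the Haar and iid models.
Write $\E_0$ for expectation under $\mathsf P_0$, and $\gamma_a$ for the law of one
coordinate under $\mathsf P_0$. Order the edges in any fixed way, and put
\[
 c_*=\frac{\kappa_4}{2\beta d},\qquad
 \Theta_e=\sum_{f\sim e,\ f<e}\eta_f,\qquad
 \xi_e=c_*\Theta_e\eta_e\ind_{\{|c_*\Theta_e|\le d^{-1/4}\}},\qquad
 \varrho=\prod_e(1+\xi_e).
\]
In both models, all the indicators equal one with overwhelming probability. The
$\xi_e$ are martingale differences under $\mathsf P_0$, and
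$|\xi_e|\le d^{-1/4}L^2\le1/2$. So $\mathsf P_1=\varrho\,\mathsf P_0$ is a
probability measure, under which $Y_e$ has conditional law $(1+\xi_e)\gamma_a$
given the earlier coordinates.

\begin{proposition}[An explicit approximation]\label{prop:tilt}
For every $\varepsilon>0$, uniformly in the range \eqref{eq:range},
$\|\mathsf P-\mathsf P_1\|_\TV\le Cd^\varepsilon\sqrt{t/d}$.
\end{proposition}
\begin{proof}
Fix $e$, and let $\Psi$ be a bounded function of $(Y_f)_{f\le e}$. The function
$\Psi'=\Pi_e(\eta_e\Psi)$ depends only on the coordinates before $e$, and it
differs negligibly from $\Pi_e(h\Psi)$. For $f>e$ we have $\Pi_f(\eta_f\Psi')=0$,
so Lemma~\ref{lem:resample} gives
$\E[\eta_f\Psi']=O_\prec(d^{-1/2}p\,\E|\Psi'|)$. The later edges thus contribute
$O_\prec(d^{-1/2}p\,\E\,\Pi_e|\Psi|)$ to $\E[b_e\Psi']$, and $d^{-1/2}p\le d^{-1}$.
With $\delta=d^{-1+\varepsilon}$, Theorem~\ref{thm:cavity} yields, for large $d$,
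\begin{equation}\label{eq:sequential}
 \bigl|\E\Psi-\E\,\Pi_e[(1+\xi_e)\Psi]\bigr|
 \le\delta\,\E\,\Pi_e|\Psi|+d^{-10}\|\Psi\|_\infty .
\end{equation}

Let $\pi$ be the $\mathsf P$-law of $(Y_f)_{f\le e}$, and let $\pi'$ be the product
of the $\mathsf P$-law of $(Y_f)_{f<e}$ and $\gamma_a$. Take the density with
respect to $\pi'$ of the absolutely continuous part of $\pi-(1+\xi_e)\pi'$, and
let $u_e$ be its truncation to $[-\delta,\delta]$. Test \eqref{eq:sequential}
against the sign of this density on the set where it was truncated, and against
$1$ on the singular set. This shows that $\pi-(1+\xi_e+u_e)\pi'$ has total mass
at most $d^{-10}$ in absolute value.

The measures $\pi$ and $(1+\xi_e)\pi'$ have the same marginal on the earlier
coordinates. Hence $\E|\Pi_eu_e|\le d^{-10}$. Redefine $u_e$ at the atom $Y_e=a$
so that $\Pi_eu_e=0$. This changes the measure by at most $d^{-10}$, and the new
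value at the atom has modulus at most $2p\delta$. Therefore
$\Pi_eu_e^2\le2p\delta^2$ for every value of the earlier coordinates.

Let $\widetilde{\mathsf P}$ be the law with successive conditional distributions
$(1+\xi_e+u_e)\gamma_a$. Coupling the coordinates one at a time gives
$\|\mathsf P-\widetilde{\mathsf P}\|_\TV\le d^{-8}$. Each of these conditional
distributions has $\chi^2$-divergence at most $4p\delta^2$ from
$(1+\xi_e)\gamma_a$. By the chain rule, the relative entropy of
$\widetilde{\mathsf P}$ with respect to $\mathsf P_1$ is at most $2d^2p\delta^2$.
Pinsker's inequality gives
$\|\widetilde{\mathsf P}-\mathsf P_1\|_\TV\le d\delta\sqrt p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Under $\gamma$ conditioned on $|x|>a$, the variable $|x|^2-a^2$ has bounded
moments. Also $a^2\sim2\log(1/p)$. Hence $v:=\E_0\eta_e^2\sim pa^4\le CpL^2$.
There are $d\binom{d-1}2$ unordered pairs of adjacent edges, so the statistic
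\[
 \mathcal S=c_*\sum_e\Theta_e\eta_e=c_*\sum_{\{e,f\}:\,e\sim f}\eta_e\eta_f
 \qquad\text{has variance}\qquad
 s_d^2=c_*^2\,v^2\,d\binom{d-1}2
\]
under $\mathsf P_0$.

(a) Since $-\log(1+x)\le-x+x^2$ for $|x|\le1/2$, the relative entropy of
$\mathsf P_0$ with respect to $\mathsf P_1$ is at most
$\sum_e\E_0\xi_e^2\le s_d^2$. Now $s_d\le C|\kappa_4|tL^2/\sqrt d$, so Pinsker's
inequality and Proposition~\ref{prop:tilt} give the bound.

(b) If $\kappa\theta=0$, use (a) and the monotonicity of $\TV_d$ in $t$. Otherwise
$a^2\sim L$ and $v\sim pL^2\sim\theta d^{-1/2}$, so
\[
 s_d\to s:=\frac{|\kappa|\theta}{2\sqrt2\,\beta}.
\]
We work under $\mathsf P_0$. We have $\E_0\eta_e^4\le L^4v$ and
$\E_0\Theta_e^4\le Cd^2v^2$. Therefore
\begin{equation}\label{eq:lyapunov}
 \sum_e\E_0(c_*\Theta_e\eta_e)^4\le CL^4v^3\to0 .
\end{equation}
The sum of the conditional variances of the martingale differences
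$c_*\Theta_e\eta_e$ is $V=c_*^2v\sum_e\Theta_e^2$, which has mean $s_d^2$. If $e$
and $e'$ are disjoint, then $\Theta_e$ and $\Theta_{e'}$ share at most four
summands. Writing $\Theta'$ for the shared part,
$\operatorname{Cov}(\Theta_e^2,\Theta_{e'}^2)=\Var(\Theta'^2)\le CL^4v$. There are
$O(d^3)$ other pairs $(e,e')$. Hence
\[
 \Var V\le Cd^{-4}v^2\,(d^4L^4v+d^5v^2)\to0 .
\]
The martingale central limit theorem \cite[Corollary~3.1]{HH} now gives
$\mathcal S\Rightarrow N(0,s^2)$. By \eqref{eq:lyapunov},
$\sum_e\xi_e^2-V\to0$ in probability. Since $\max_e|\xi_e|\to0$, Taylor expansion
gives
\[
 \log\varrho-(\mathcal S-s^2/2)\to0\quad\text{in probability}.
\]
With $g$ a standard normal variable, bounded convergence yields
\[
 \|\mathsf P_1-\mathsf P_0\|_\TV=\E_0(1-\varrho)_+
 \to\E(1-e^{sg-s^2/2})_+=\Prob(|g|<s/2)=\erf\Bigl(\frac s{2\sqrt2}\Bigr).
\]
By Proposition~\ref{prop:tilt}, this is the limit of $\TV_d(t)$.

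For the single graph, let $\bar{\mathcal S}$ be defined like $\mathcal S$, with
$\E_0[\eta_e\mid I_e]$ in place of $\eta_e$. It is a multiple of
$\sum_{e\sim f}(I_e-p)(I_f-p)$. Since $\E_0\Var(\eta_e\mid I_e)=O(p)=o(v)$, we have
$\E_0(\mathcal S-\bar{\mathcal S})^2\to0$. The densities $\varrho$ are uniformly
integrable, because they and their limit in law all have mean one. So the event
$A=\{\bar{\mathcal S}<s^2/2\}$, which depends only on $\mathcal G_d(t)$, satisfies
\[
 \mathsf P_0(A)-\mathsf P_1(A)=\E_0[(1-\varrho)\ind_A]\to\E(1-e^{sg-s^2/2})_+ .
\]
Together with $\TV_d^{\rm gr}\le\TV_d$, this proves (b).

(c) The function $\TV_d$ is nondecreasing in $t$, and $\kappa_4$ is bounded by
\eqref{eq:bounded}. Apply (b) along subsequences on which $\kappa_4$ converges and
$tL^2/\sqrt d$ has a limit in $[0,\infty]$. When that limit is infinite, compare
with $t=\theta\sqrt d/L^2$ and let $\theta\to\infty$.
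\end{proof}

\section{Minimum spanning trees}\label{sec:mst}
\begin{proof}[Proof of Corollary~\ref{cor:mst}]
Take a maximal coupling in Theorem~\ref{thm:main}(a) at $t=L^2$. The graph
$G(d,L^2/d)$ is connected with overwhelming probability, and then Kruskal's
algorithm constructs $\mathcal T_d$ from its edges and weights alone. This gives
the coupling. The three statements are known for independent uniform weights:
see \cite[Chapter~7]{Bollobas} for (a), \cite[Theorem~1]{Janson} and \cite{JW} for
(b), and \cite{ABGM} for (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reciprocal}]
The tree $\mathcal T_d$ is minimal for every nonincreasing function of $|X_e|$, so
the total variation bound follows from Corollary~\ref{cor:mst}. Put
\[
 \bar M=\frac{\sigma_dM_d}{\sqrt\beta}=\sum_{e\in\mathcal T_d}\frac1{|X_e|},\qquad
 \widetilde M=\sum_{e\in\mathcal T_d}\frac1{\max(|X_e|,1/2)} .
\]

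\emph{Truncation.} We claim that $\|\bar M-\widetilde M\|_2$ is negligible in both
models. Since $\gamma\{|x|>0.6\}>1/2$, \eqref{eq:rows} shows that the graph
$\{e:|X_e|\ge1/2\}$ has minimum degree at least $d/2$ with overwhelming
probability. It is then connected, and $\bar M=\widetilde M$. It remains to bound
$\|\bar M\|_4$ by a power of $d$.

Let $z_i$ be the ninth smallest of the numbers $|X_{ik}|$, $k\ne i$. The edges with
$|X_e|\ge\min_iz_i$ form a connected graph, so $\bar M\le d/\min_iz_i$. In the iid
model, $\Prob(z_i<u)\le(Cdu)^9$, and hence $\E z_i^{-8}\le d^C$. In the Haar model,
the off-diagonal part of the first row of $H$ has the law of $Rg/|g|$. Here $g$ is
an independent Gaussian vector and
\[
 R^2=\sum_{k<l}(\lambda_{k,d}-\lambda_{l,d})^2|U_{k1}|^2|U_{l1}|^2 .
\]
The positive and negative parts of the spectrum each sum to at least $d/(2K)$. So
at least $d/(4K^2)$ eigenvalues are $\ge1/(4K)$, and at least as many are
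$\le-1/(4K)$. Thus $R^2$ is at least a constant times a product of two beta
variables whose parameters are of order $d$. It follows that $\E R^{-4}\le C$, and
the Cauchy--Schwarz inequality gives $\E z_i^{-4}\le d^C$. This proves the claim.

\emph{Comparison of moments.} As a minimum over trees, $\widetilde M$ is
$4\sqrt d$-Lipschitz in $X$. By \eqref{eq:conc} and by Gaussian concentration, it is
subgaussian around its mean on the scale $\sqrt d$ in both models. The two versions
agree under the coupling with probability $1-O(d^{-1/2+\varepsilon})$. So their
means differ by $O(\sqrt d)$, and both versions of
$\widetilde M-\E\widetilde M^\iid$ are $\prec\sqrt d$. Their $k$th moments therefore
differ by $O(d^{(k-1)/2+2\varepsilon})$ for $k=1,2$. Since $\varepsilon$ is
arbitrary,
\begin{equation}\label{eq:moments}
 \E\bar M-\E\bar M^\iid=O(d^\varepsilon),\qquad
 \Var\bar M-\Var\bar M^\iid=O(d^{1/2+\varepsilon}).
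\end{equation}

\emph{Lower bounds in the iid model.} All the $|X_e|$ are $O(\sqrt L)$ with high
probability, so $\E\bar M^\iid\ge cd/\sqrt L$. For the variance, let $a_1$ be the
value of $a$ at $t=1$, and put $\psi(r)=\E[\bar M^\iid\mid|X_{12}|=r]$. This function
is nonincreasing. With probability at least $1/e$, all the other entries of the
first row have modulus at most $a_1$. On that event the edge $\{1,2\}$ belongs to
the tree whenever $r>a_1$. Hence
\[
 \psi(a_1)-\psi(a_1+1/a_1)\ge\frac1e\Bigl(\frac1{a_1}-\frac1{a_1+1/a_1}\Bigr)\ge cL^{-3/2}.
\]
The event $|X_{12}|\ge a_1+1/a_1$ has probability at least $c/d$, so
$\Var\psi(|X_{12}|)\ge c/(dL^3)$. The projections of $\bar M^\iid$ onto distinct
edges are orthogonal, and therefore $\Var\bar M^\iid\ge cd/L^3$. Dividing
\eqref{eq:moments} by these lower bounds completes the proof.
\end{proof}

\section{Further questions}
When $\kappa_4\to0$, Theorem~\ref{thm:main} shows that independence persists beyond
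the scale $\sqrt d/L^2$, but it does not locate the threshold. A heuristic count of
triangles suggests $t=d^{2/3}$, up to logarithms, if $\kappa_4=0$ and $m_3$ stays
away from zero. We have not proved this. It would require Lemma~\ref{lem:gram} for
denser graphs, as well as more terms of the expansion.

Assumption \eqref{eq:bounded} enters through the Lipschitz constant of $H$. For a
spectrum dominated by a small fraction of its eigenvalues, the threshold should
depend on an effective rank, as it depends on the dimension for geometric graphs.

For reciprocal weights, Theorem~\ref{thm:reciprocal} reduces the limit law of $M_d$
to a question about independent weights, which we do not treat here. It also leaves
open whether the means of the two models differ at relative order $1/d$.

\end{document}
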